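\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\capa}{\operatorname{cap}}

\begin{document}

\title[Mixed Sobolev inequalities and singular problems]
{Mixed local and nonlocal Sobolev inequalities for all $q<1$ and the solvability of the associated singular problems}
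\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $-\Delta_pu+(-\Delta_p)^su=\sigma u^{-\delta}$ with zero Dirichlet condition on an arbitrary bounded domain. Here $\delta>0$ is arbitrary and $\sigma$ is any nonzero locally finite measure that does not charge sets of zero capacity. We give a necessary and sufficient condition for the existence of a weak solution, of finite energy or not, and show that the solution is unique. The condition does not involve the nonlocal term, so the problem is solvable exactly when the singular $p$-Laplace problem is. We estimate from both sides the supremum of the solution and the energy of its powers. Finite energy solutions are characterized by one capacitary integral, and they are the only extremals of the mixed Sobolev $(q,p)$-inequality with $q=1-\delta$, negative values included. On domains with Hardy's inequality this gives the exact Lazer--McKenna threshold.
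\end{abstract}

\maketitle

\section{Introduction}
Let $\Om\subset\R^N$, $N\ge2$, be a bounded domain, $0<s<1<p<\infty$, and let $\sigma$ be a nonnegative weight or measure on $\Om$. When $q<1$, the Sobolev $(q,p)$-inequality
\begin{equation}\label{sob}
C\Big(\int_\Om|v|^q\,d\sigma\Big)^{p/q}\le\int_\Om|\nabla v|^p\,dx,\qquad v\in W_0^{1,p}(\Om),
\end{equation}
has a singular Euler--Lagrange equation. With $\delta=1-q$ it reads
\[
-\Delta_pu=\sigma u^{-\delta}\text{ in }\Om,\quad u>0\text{ in }\Om,\quad u=0\text{ on }\partial\Om.\tag{$\mathcal P$}
\]
For $0<q<1$ this connection was studied by Anello--Faraci--Iannizzotto \cite{AFI}, and in the fractional setting by Ercole--Pereira \cite{EP1}, who also treated a logarithmic limit case in \cite{EP2}.

Garain--Ukhlov \cite{GU} added the Gagliardo energy to the right side of \eqref{sob}, which leads to
\[
-\Delta_pu+(-\Delta_p)^su=\sigma u^{-\delta}\text{ in }\Om,\quad u>0\text{ in }\Om,\quad u=0\text{ in }\R^N\setminus\Om.\tag{$\mathcal S$}
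\]
They work on Lipschitz domains with $\sigma=f\,dx$. For $0<\delta<1$ and $f$ in a suitable Lebesgue space they find the best constant and all extremals \cite[Theorem 2.19]{GU}. For $0<\delta<1$ and $f\in L^1$ they show that the mixed inequality holds if and only if $(\mathcal S)$ has a solution in $W_0^{1,p}(\Om)$, and that this happens if and only if $(\mathcal P)$ has one \cite[Theorem 2.21, Corollary 2.25]{GU}. For $\delta\ge1$ and $f\in L^1$ they construct a solution with $u^{(p-1+\delta)/p}\in W_0^{1,p}(\Om)$.

In the local case more is known. For $0<q<p$, the measures that satisfy \eqref{sob} were described through capacities by Maz'ya--Netrusov \cite{MN}, and in $\R^N$ through Wolff potentials by Cascante--Ortega--Verbitsky \cite{COV}. Hara \cite{Hara} proved, for measures on any bounded domain and $0<\delta<1$, that \eqref{sob} is equivalent to the finite energy solvability of $(\mathcal P)$. Extending work of M\^aagli--Zribi \cite{MZ}, he also related continuous solutions of $(\mathcal P)$ to continuous supersolutions of $-\Delta_pw=\sigma$.

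For $\delta>1$ the energy may be infinite. On smooth domains, with $p=2$ and $f=1$, it is finite exactly when $\delta<3$, by Lazer--McKenna \cite{LM}. The threshold for $f\in L^m$ is due to Oliva--Petitta \cite{OP}. For general $f$ the available criterion, from Sun--Zhang \cite{SZ}, is the existence of some $u_0\in W_0^{1,p}(\Om)$ with $\int f|u_0|^{1-\delta}<\infty$. Esposito--Oliva--Vecchi \cite{EOV} recently extended these three results to anisotropic $p$-Laplacians on smooth domains.

In the mixed case, existence and Sobolev regularity for $f\in L^m$, or for $f$ comparable to a power of the distance to a smooth boundary, were obtained by Arora--R\u adulescu \cite{AR}, Bal--Das \cite{BD} and Gouasmia \cite{Go}. The last paper also contains uniqueness results for such data. Garain \cite{Ga} carried the theorem on extremals over to weighted anisotropic operators, still for $0<\delta<1$ and Lebesgue data.

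\subsection*{Our contribution:}
We make no regularity assumption on $\Om$, no integrability assumption on $\sigma$ and no restriction on $\delta>0$.

Theorem \ref{T1} characterizes the measures for which $(\mathcal S)$ has a weak solution in the sense of \cite{GU}, and proves uniqueness. It shows that $(\mathcal S)$ and $(\mathcal P)$ are always solvable together. For finite energy solutions this comes from the equivalence of two norms. In general no power of the solution has finite energy (Remark \ref{Rlog}). We use instead a Caccioppoli inequality for the difference between a solution of one equation and a bounded supersolution of the other (Lemma \ref{Ltransfer}).

Theorem \ref{T2} gives two-sided bounds for $\|u\|_\infty$ and for $\|\nabla u^\alpha\|_p$, $\alpha>1-1/p$. Theorem \ref{T3} extends the mixed Sobolev inequality, with its best constant and extremals, to all $q<1$, and decides by a capacitary integral when it is nontrivial. Theorem \ref{T4} evaluates this integral for large classes of data, and Corollary \ref{Cor} gives the Lazer--McKenna threshold on every domain with Hardy's inequality. To our knowledge, the solvability criterion and the criteria for $q<0$ are new also for the Laplacian.

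Several tools are borrowed. The monotone approximation goes back to Boccardo--Orsina \cite{BO}. The combination of Picone's and H\"older's inequalities follows \cite{Hara}, and the use of concave functions of a supersolution follows \cite{MZ,Hara}. Lemma \ref{Lcap} for $q>0$ is the theorem of \cite{MN}, and our proof for $q<0$ adapts its level set method. The splitting of $\sigma$ in Theorem \ref{T1} resembles the generalized Kato classes of Chen \cite{Chen}.

\subsection*{Organization:}
Section 2 fixes the setting and states the results. Sections 3, 4 and 5 contain the lemmas needed for uniqueness, for existence and regularity, and for the Sobolev inequalities. The theorems are proved in Section 6. The appendix recalls the proof of Lemma \ref{Lcap} for $q>0$.

\subsection*{Notations:}
\begin{itemize}
\item $X=W_0^{1,p}(\Om)$ is the closure of $C_c^\infty(\Om)$. Functions on $\Om$ are extended by zero.
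\item $d(x)=\operatorname{dist}(x,\partial\Om)$, $t^+=\max\{t,0\}$, $p'=p/(p-1)$ and $J(\xi)=|\xi|^{p-2}\xi$.
\item $Du=u(x)-u(y)$, $d\pi=|x-y|^{-N-ps}dx\,dy$ on $\R^{2N}$, and $[u]^p=\iint|Du|^p\,d\pi$.
\item Constants $c,C>0$ depend only on $N,p,s,\Om$ and the exponents in the statement, never on the measures. $A\approx B$ means $cB\le A\le CB$, where both sides may be infinite.
\end{itemize}

\section{Preliminaries and main results}
For $\kappa\in\{0,1\}$ put $L_\kappa=-\Delta_p+\kappa(-\Delta_p)^s$ and
\[
\cB(u,\phi)=\iint J(Du)D\phi\,d\pi,\qquad
\cE_\kappa(u,\phi)=\int_\Om J(\nabla u)\cdot\nabla\phi\,dx+\kappa\cB(u,\phi).
\]
Let $\|v\|^p=\|\nabla v\|_p^p+\kappa[v]^p$. From $\|v(\cdot+h)-v\|_p\le\min\{|h|\|\nabla v\|_p,2\|v\|_p\}$ and Poincar\'e's inequality,
\begin{equation}\label{interp}
[v]\le C\|\nabla v\|_p^s\|v\|_p^{1-s}\le C\|\nabla v\|_p,\qquad v\in X.
\end{equation}
Thus $\|v\|\approx\|\nabla v\|_p$ on $X$. For a Borel set $E\subset\Om$ let
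\[
\cN_E(u)=\int_E|\nabla u|^p\,dx+\iint_{\{x\in E\text{ or }y\in E\}}|Du|^p\,d\pi .
\]
If $\phi\in X$ vanishes outside $E$, then
\begin{equation}\label{cont}
|\cB(u,\phi)|\le\cN_E(u)^{1/p'}[\phi],\qquad|\cE_\kappa(u,\phi)|\le C\cN_E(u)^{1/p'}\|\nabla\phi\|_p .
\end{equation}
A cutoff argument shows that $\cN_\omega(u)<\infty$ for $u\in W^{1,p}_\loc(\Om)\cap L^p(\Om)$ and $\omega\Subset\Om$.

We use the following facts from \cite[Chapters 1 and 4]{HKM}. Sobolev functions have quasicontinuous representatives, which we always choose. An inequality between them that holds a.e.\ in an open set holds there quasi-everywhere (q.e.). A sequence converging in $W^{1,p}_\loc$ has a subsequence converging q.e. The lattice operations are continuous on $X$. If $\phi\in W^{1,p}(\Om)$ and $0\le\phi\le\psi\in X$, then $\phi\in X$.

For Borel sets $E\subset\Om$ put
\[
\capa(E)=\inf\{\|\nabla\psi\|_p^p:\ \psi\in X,\ \psi\ge1\text{ q.e. on }E\}.
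\]
One may restrict to $0\le\psi\le1$. Let $\cM$ be the class of nonnegative Borel measures on $\Om$ that are finite on compact sets and vanish on sets of zero capacity. It contains $f\,dx$ for every $0\le f\in L^1_\loc(\Om)$.

\begin{Definition}\label{Def}
Let $0\le u\in W^{1,p}_\loc(\Om)\cap L^p(\Om)$ and $\nu\in\cM$. We write $L_\kappa u\ge\nu$ if $\cE_\kappa(u,\phi)\ge\int\phi\,d\nu$ for all $0\le\phi\in C_c^1(\Om)$, and $L_\kappa u=\nu$ if equality always holds. We say that $u=0$ on $\partial\Om$ if $(u-\epsilon)^+\in X$ for all $\epsilon>0$. We call $u$ a \emph{weak solution} of $(\mathcal S_\kappa)$ if
\[
u>0\text{ in }\Om,\quad u=0\text{ on }\partial\Om,\quad u^{-\delta}\in L^1_\loc(\sigma),\quad L_\kappa u=u^{-\delta}\sigma .
\]
Thus $(\mathcal S_1)$ is $(\mathcal S)$ and $(\mathcal S_0)$ is $(\mathcal P)$.
\end{Definition}
The boundary condition, which comes from Canino--Sciunzi \cite{CS}, implies $u\in L^p(\Om)$. So for $\sigma=f\,dx$ this is the notion of solution used in \cite{GU}.

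The next two inequalities are \cite[Lemma 2.1]{Dam} and the discrete Picone inequality \cite[Proposition 4.2]{BF}.
\begin{Lemma}
For $\xi,\zeta\in\R^N$, and for $a,b>0$ and $e,g\ge0$,
\begin{gather}
(J(\xi)-J(\zeta))\cdot(\xi-\zeta)\ge c(|\xi|+|\zeta|)^{p-2}|\xi-\zeta|^2,\label{mono}\\
J(a-b)\big(e^pa^{1-p}-g^pb^{1-p}\big)\le|e-g|^p.\label{dpic}
\end{gather}
\end{Lemma}

Since $\Om$ is connected, the weak Harnack inequality (\cite[Chapter 3]{HKM} for $\kappa=0$, \cite[Section 8]{GK} for $\kappa=1$) gives the following.
\begin{Lemma}\label{Lpos}
If $0\le v\in X\cap L^\infty(\Om)$, $v\ne0$ and $L_\kappa v\ge0$, then $v$ is bounded below by a positive constant on each $\omega\Subset\Om$.
\end{Lemma}

We also need two iteration lemmas, see \cite[Lemmas 6.1 and 7.1]{Giu}.
\begin{Lemma}\label{Lit}
{\rm(a)} Let $Y\ge0$ be bounded on $[k_0,l_0]$ and $a>0$. If $Y(l)\le\frac12Y(k)+A(l-k)^{-a}$ for $k_0\le k<l\le l_0$, then $Y(l_0)\le C(a)A(l_0-k_0)^{-a}$.

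{\rm(b)} If $0\le Z_{j+1}\le AB^jZ_j^{1+\eta}$ with $A,\eta>0$, $B>1$, and $Z_0\le A^{-1/\eta}B^{-1/\eta^2}$, then $Z_j\to0$.
\end{Lemma}

\subsection*{Statement of the main results:}
For $\sigma\in\cM$ and $t>0$ let
\[
c_+(t)=\inf\{\capa(E):\sigma(E)\ge t\},\qquad c_-(t)=\inf\{\capa(E):\sigma(\Om\setminus E)\le t\}.
\]
For $q<p$ define $\cC_q(\sigma)\in[0,\infty]$ by $\cC_0(\sigma)=\sigma(\Om)$ and
\[
\cC_q(\sigma)=\int_0^{\sigma(\Om)}\Big(\frac t{c_+(t)}\Big)^{\frac q{p-q}}dt\quad(q>0),\qquad
\cC_q(\sigma)=\int_0^{\sigma(\Om)}\Big(\frac{c_-(t)}t\Big)^{\frac{|q|}{p-q}}dt\quad(q<0).
\]
Further let
\[
\cK(\sigma)=\inf\{\|w\|_\infty:\ 0\le w\in W^{1,p}_\loc(\Om)\cap L^\infty(\Om),\ -\Delta_pw\ge\sigma\},
\]
with $\inf\emptyset=\infty$. For $p=2$ this is the supremum of the Green potential of $\sigma$. Neither $\cC_q$ nor $\cK$ involves the nonlocal term.

From now on $\delta>0$, $\sigma\in\cM\setminus\{0\}$ and $\kappa\in\{0,1\}$.

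\begin{Theorem}[Existence and uniqueness]\label{T1}
Each of $(\mathcal S)$ and $(\mathcal P)$ has at most one weak solution, and the following are equivalent.
\begin{enumerate}
\item[(i)] $(\mathcal S)$ has a weak solution.
\item[(ii)] $(\mathcal P)$ has a weak solution.
\item[(iii)] For every $\epsilon>0$ there is a Borel set $E\subset\Om$ with $\cC_{1-\delta}(\sigma|_E)<\infty$ and $\cK(\sigma|_{\Om\setminus E})\le\epsilon$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}[Regularity]\label{T2}
Let $\alpha>1-\frac1p$ and $q=p-\frac{p-1+\delta}\alpha$. If $u$ is the weak solution of $(\mathcal S_\kappa)$, then
\begin{enumerate}
\item[(a)] $\|u\|_\infty\approx\cK(\sigma)^{\frac{p-1}{p-1+\delta}}$;
\item[(b)] $u^\alpha\in X$ if and only if $\cC_q(\sigma)<\infty$, and in that case $\|\nabla u^\alpha\|_p^p\approx\cC_q(\sigma)$.
\end{enumerate}
If $\alpha\ge1$, the condition $\cC_q(\sigma)<\infty$ by itself implies that the weak solution exists.
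\end{Theorem}

The case $q=0$, that is $\alpha=(p-1+\delta)/p$, contains the existence theorems of \cite{GU} for $\delta\ge1$ and shows that their hypothesis $f\in L^1$ is necessary for their conclusion. For $q\ne0$, the best constant in the mixed Sobolev inequality is
\[
\mu_q=\inf_{v\in X\setminus\{0\}}\|v\|^p\Big(\int_\Om|v|^q\,d\sigma\Big)^{-p/q}\in[0,\infty].
\]
For $q>0$ the issue is whether $\mu_q>0$. For $q<0$ it is whether $\mu_q<\infty$, which is the condition of \cite{SZ}.

\begin{Theorem}[Mixed Sobolev inequality]\label{T3}
Let $q=1-\delta\in(-\infty,1)$. Then $(\mathcal S_\kappa)$ has a weak solution $u\in X$ if and only if $\cC_q(\sigma)<\infty$. For $q\ne0$ this is equivalent to $0<\mu_q<\infty$, and $\mu_q^{-q/(p-q)}\approx\cC_q(\sigma)$. Suppose that these conditions hold.
\begin{enumerate}
\item[(a)] {\rm(Extremal)} If $q\ne0$, then $\mu_q=\|u\|^{p(q-p)/q}$, so that
\begin{equation}\label{ineq}
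\|u\|^{\frac{p(q-p)}q}\Big(\int_\Om|v|^q\,d\sigma\Big)^{p/q}\le\|v\|^p,\qquad v\in X.
\end{equation}
\item[(b)] {\rm(Logarithmic case)} If $q=0$, then $\|u\|^p=\sigma(\Om)$ and
\begin{equation}\label{logineq}
\frac1{\sigma(\Om)}\int_\Om\log\frac{|v|}u\,d\sigma\le\log\frac{\|v\|}{\|u\|},\qquad v\in X\setminus\{0\}.
\end{equation}
\item[(c)] {\rm(Simplicity)} Equality holds in \eqref{ineq} or \eqref{logineq} exactly for the constant multiples of $u$.
\end{enumerate}
\end{Theorem}

To evaluate $\cC_q$, partition $\Om$ into half-open Whitney cubes $Q$. Their side lengths satisfy $\ell_Q\approx d$ on $Q$, and $\frac98Q\Subset\Om$. Let $\bar\sigma$ be the function equal to $\sigma(Q)/|Q|$ on $Q$, and put
\[
\cF_q(f)=\int_\Om f^{\frac p{p-q}}\,d(x)^{\frac{pq}{p-q}}\,dx .
\]
We call $\Om$ a \emph{Hardy domain} if $\int|v|^pd^{-p}dx\le C\|\nabla v\|_p^p$ on $X$. By Lewis \cite{Lewis}, this holds when the complement is uniformly $p$-fat. That covers Lipschitz domains, simply connected planar domains, and all bounded domains when $p>N$.

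\begin{Theorem}[Explicit criteria]\label{T4}
Let $q<p$, $q\ne0$.
\begin{enumerate}
\item[(a)] If $p>N$, then $\cC_q(\sigma)\approx\cF_q(\bar\sigma)$.
\item[(b)] Let $\Om$ be a Hardy domain and $\sigma=f\,dx$. If $q<0$, then $c\,\cF_q(f)\le\cC_q(\sigma)\le C\cF_q(\bar\sigma)$. If $q>0$, then $c\,\cF_q(\bar\sigma)\le\cC_q(\sigma)\le C\cF_q(f)$. In particular, if $f/\bar\sigma$ is bounded above and away from zero, then $\cC_q(\sigma)<\infty$ if and only if $\cF_q(f)<\infty$.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{Cor}
Let $\Om$ be a Hardy domain, $\delta>1$ and $1\le m\le\infty$. Then $(\mathcal S_\kappa)$ has a solution in $X$ for every $\sigma=f\,dx$ with $0\le f\in L^m(\Om)\setminus\{0\}$ if and only if
\[
\int_\Om d(x)^{-b}\,dx<\infty,\qquad b=\frac{p(\delta-1)}{p(1-1/m)+\delta-1}.
\]
For $m=\infty$ the condition is already necessary for $f=1$.
\end{Corollary}

\begin{Remark}
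On a Lipschitz domain the condition is $b<1$, that is $\delta<1+p'(1-1/m)$. This is the threshold found in \cite{LM,OP,EOV} for local operators on smooth domains. On the von Koch snowflake it is $b<2-\log4/\log3$. So for $p=2$ and $f=1$ the Lazer--McKenna exponent $3$ is replaced by $2\log_23-1=2.169\ldots$

If $\Om$ is Lipschitz and $f\approx d^{-\beta}$ with $\beta<p$, Theorems \ref{T2} and \ref{T4} show that the solution exists. For $\alpha>1-1/p$ it satisfies $u^\alpha\in X$ if and only if $\alpha>\frac{(p-1)(p-1+\delta)}{p(p-\beta)}$.
\end{Remark}

\begin{Remark}\label{Rlog}
Let $\Om$ be the unit ball and $f=d^{-p}(\log(e/d))^{-a}$ with $a>p-1$. Then $\cC_q(f\,dx)=\infty$ for all $q<p$. However, (iii) holds with $E=\{d>r\}$ and $r$ small, since integrating the radial equation gives
\[
\cK(f\,dx|_{\{d\le r\}})\le C\int_0^r(\log(e/t))^{-a/(p-1)}\,\frac{dt}t .
\]
So $(\mathcal S)$ has a solution, although $u^\alpha\notin X$ for all $\alpha>1-1/p$. We do not claim a purely geometric description of $\cK$.
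\end{Remark}

\section{Preliminaries for the uniqueness result}
The first lemma says that a supersolution has finite energy on every set of finite capacity. This is what lets us dispense with assumptions on $\sigma$ and $\partial\Om$.

\begin{Lemma}\label{Ltest}
Let $0\le u\in W^{1,p}_\loc(\Om)$, $(u-t)^+\in X$ for some $t>0$, and $L_\kappa u\ge\nu\in\cM$. Then:
\begin{enumerate}
\item[(a)] $\int|v|^pu^{1-p}\,d\nu\le\|v\|^p$ for all $v\in X$.
\item[(b)] $\cN_E(u)\le C\big(t^p\capa(E)+\|\nabla(u-t)^+\|_p^p\big)$ for all Borel sets $E\subset\Om$.
\item[(c)] If $0\le\phi\in X$ vanishes outside a set of finite capacity, then $\int\phi\,d\nu\le\cE_\kappa(u,\phi)<\infty$. Equality holds in the first inequality if $L_\kappa u=\nu$.
\end{enumerate}
\end{Lemma}
\begin{proof}
By mollification, \eqref{cont} and dominated convergence, (c) holds for bounded $\phi$ with compact support. Take $\phi=|\psi|^p(u+\tau)^{1-p}$ with $\psi\in C_c^\infty(\Om)$ and $\tau>0$. By \eqref{dpic}, $\cB(u,\phi)\le[\psi]^p$. With $g=|\psi||\nabla u|/(u+\tau)$,
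\[
J(\nabla u)\cdot\nabla\phi\le pg^{p-1}|\nabla\psi|-(p-1)g^p .
\]
By Young's inequality the right side is at most $|\nabla\psi|^p$, and also at most $2^{p-1}|\nabla\psi|^p-\frac{p-1}2g^p$. Hence
\begin{equation}\label{pic}
\int\frac{|\psi|^p}{(u+\tau)^{p-1}}\,d\nu\le\|\psi\|^p,\qquad
\int_\Om\frac{|\psi|^p|\nabla u|^p}{(u+\tau)^p}\,dx\le C\|\nabla\psi\|_p^p .
\end{equation}
Fatou's lemma extends both estimates to $\psi\in X$. Letting $\tau\to0$ gives (a).

For (b), let $\psi\in X$ satisfy $0\le\psi\le1$ and $\psi=1$ on $E$, and put $u_t=\min\{u,t\}$. By \eqref{pic} with $\tau=t$, we have $\psi u_t\in X$ and
\[
\|\psi\nabla u_t\|_p+\|\nabla(\psi u_t)\|_p\le Ct\|\nabla\psi\|_p .
\]
For $x\in E$ we have $Du_t=D(\psi u_t)-u_t(y)D\psi$. So \eqref{interp} and symmetry give $\cN_E(u_t)\le Ct^p\|\nabla\psi\|_p^p$. Since $u=u_t+(u-t)^+$, (b) follows.

For (c), choose $\zeta_j\in C_c^\infty(\Om)$ with $\zeta_j\to\phi$ in $X$ and q.e. The functions $\phi_j=\min\{\phi,\zeta_j^+\}$ are bounded, have compact support, vanish where $\phi$ does, and tend to $\phi$ in $X$. By (b) and \eqref{cont}, $\cE_\kappa(u,\phi_j)\to\cE_\kappa(u,\phi)$. By Fatou's lemma and $\phi_j\le\phi$, $\int\phi_j\,d\nu\to\int\phi\,d\nu$.
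\end{proof}

If $u=0$ on $\partial\Om$, then $\{u>\epsilon\}$ has finite capacity, as the function $\frac2\epsilon(u-\frac\epsilon2)^+$ shows. We shall also use that for nondecreasing $G$,
\begin{equation}\label{sign}
\big(J(Du)-J(Dv)\big)\,D\big(G(u-v)\big)\ge0 .
\end{equation}
Indeed, both factors have the sign of $D(u-v)$ or vanish.

\begin{Lemma}[Comparison]\label{Lcomp}
Let $u,v=0$ on $\partial\Om$, $L_\kappa u=\nu_1$ and $L_\kappa v=\nu_2$ with $\nu_1,\nu_2\in\cM$. If $\nu_1\le\nu_2$ on $\{u>v\}$, then $u\le v$.
\end{Lemma}
\begin{proof}
Let $\phi=(u-v-\epsilon)^+$. It vanishes outside $\{u>\epsilon\}$, and on this set $\nabla u,\nabla v\in L^p$ by Lemma \ref{Ltest}(b). As $0\le\phi\le(u-\epsilon)^+$, we get $\phi\in X$. Lemma \ref{Ltest}(c) gives $\cE_\kappa(u,\phi)\le\cE_\kappa(v,\phi)<\infty$. By \eqref{sign} and \eqref{mono}, $\nabla\phi=0$, so $\phi=0$. Let $\epsilon\to0$.
\end{proof}

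\section{Preliminaries for the existence and regularity results}
Let $\sigma_n=\sigma|_{\{d\ge1/n\}}$. Put $h_n(t)=\min\{t^{-\delta},(n-t)^+\}$ for $t>0$ and $h_n(t)=n$ for $t\le0$. This function is continuous, nonincreasing in $t$ and nondecreasing in $n$. We consider
\[
L_\kappa u_n=h_n(u_n)\,\sigma_n,\qquad 0\le u_n\in X.\tag{$\mathcal A$}
\]

\begin{Lemma}\label{Lapp}
Problem $(\mathcal A)$ has a unique solution, and $u_n\le n$, $u_n\le u_{n+1}$. Replacing $\sigma$ by a smaller measure does not increase $u_n$. If $\sigma_n\neq0$, then $u_n$ is locally bounded away from zero, and it is the weak solution of $(\mathcal S_\kappa)$ for the finite measure $\tau_n=u_n^\delta h_n(u_n)\sigma_n\le\sigma$.
\end{Lemma}
\begin{proof}
The primitive $H_n(t)=\int_0^th_n$ is concave, nondecreasing, and constant on $[n,\infty)$. So the functional $\frac1p\|v\|^p-\int H_n(v)\,d\sigma_n$, with values in $(-\infty,\infty]$, is convex and coercive on $X$. It is lower semicontinuous by Fatou's lemma, and therefore has a minimizer. Replacing $v$ by $\min\{v^+,n\}$ does not increase the functional, so some minimizer satisfies $0\le u_n\le n$. Since $h_n$ is bounded and $\sigma_n$ is finite, we may differentiate in directions $\phi\in C_c^1(\Om)$, which gives $(\mathcal A)$.

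Uniqueness and both monotonicity statements follow from Lemma \ref{Lcomp}. If $\sigma_n\ne0$, then $u_n\ne0$ and Lemma \ref{Lpos} applies.
\end{proof}

\begin{Lemma}\label{Lconv}
If $\sup_n\|\nabla(u_n-\epsilon)^+\|_p<\infty$ for every $\epsilon>0$, then $u=\lim u_n$ is a weak solution of $(\mathcal S_\kappa)$.
\end{Lemma}
\begin{proof}
By weak compactness $(u-\epsilon)^+\in X$ for all $\epsilon>0$. Hence $u\in L^p(\Om)$ and $u_n\to u$ in $L^p(\Om)$. Let $\omega\Subset\Om$ be open. By Lemma \ref{Lapp}, $u_n\ge c_\omega>0$ on $\omega$ for large $n$. Taking $\epsilon<c_\omega$, we see that $u_n\rightharpoonup u$ in $W^{1,p}(\omega)$. Moreover $\cN_\omega(u_n)$ is bounded, by Lemma \ref{Ltest}(b).

Let $0\le\eta\in C_c^\infty(\omega)$ and $\phi_n=\eta(u-u_n)\ge0$. This sequence is bounded in $X$ and tends to $0$ in $L^p$. By \eqref{interp} and \eqref{cont}, $\cB(u_n,\phi_n)\to0$. Therefore
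\[
0\le\cE_\kappa(u_n,\phi_n)=\int\eta\,J(\nabla u_n)\cdot\nabla(u-u_n)\,dx+o(1).
\]
With the weak convergence this gives $\int\eta\,(J(\nabla u_n)-J(\nabla u))\cdot\nabla(u_n-u)\,dx\to0$. By \eqref{mono}, and H\"older's inequality if $p<2$, we conclude that $u_n\to u$ in $W^{1,p}_\loc(\Om)$. By monotonicity the convergence also holds q.e.

Let $\phi\in C_c^1(\omega)$. On $\{x\in\omega\text{ or }y\in\omega\}$ the functions $J(Du_n)$ are bounded in $L^{p'}(\pi)$ and converge a.e., hence weakly, to $J(Du)$. Thus $\cE_\kappa(u_n,\phi)\to\cE_\kappa(u,\phi)$. Finally, $h_n(u_n)\le c_\omega^{-\delta}$ on $\omega$ and $h_n(u_n)\to u^{-\delta}$ q.e. So the right side of $(\mathcal A)$ converges as well.
\end{proof}

The next lemma is the main estimate. The two operators in it may differ, and $w$ need not have finite energy.

\begin{Lemma}\label{Ltransfer}
Let $\kappa,\kappa'\in\{0,1\}$, $\nu\in\cM$ and $M\ge0$. Let $w\in W^{1,p}_\loc(\Om)$ satisfy $0\le w\le1$ and $L_{\kappa'}w\ge\nu$. Let $0\le v\in X$ satisfy
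\begin{equation}\label{hyp}
\cE_\kappa(v,\phi)\le\int\phi\,d\nu+M^{p-1}\|\nabla\phi\|_p
\end{equation}
for all $0\le\phi\in X$ that vanish on $\{v\le1\}$. Then $\|\nabla(v-4)^+\|_p\le C(1+M)$. If $M=0$, then $v\le C$.
\end{Lemma}
\begin{proof}
Put $z=v-w$. By Lemma \ref{Ltest}(b) with $t=1$,
\begin{equation}\label{Nw}
\cN_E(w)\le C\capa(E).
\end{equation}
The set $\{z>1\}\subset\{v>1\}$ has finite capacity. So $\nabla z\in L^p(\{z>1\})$, and $(z-1)^+\in X$. For $1\le l<T\le\infty$ let
\[
\phi_l=(\min\{z,T\}-l)^+,\quad Y(l)=\|\nabla\phi_l\|_p^p,\quad
I_l=\int_{\{l<z<T\}}(J(\nabla v)-J(\nabla w))\cdot\nabla z\,dx .
\]
Lemma \ref{Ltest}(c) gives
\[
\int\phi_l\,d\nu\le\cE_{\kappa'}(w,\phi_l)\le\cE_\kappa(w,\phi_l)+|\cB(w,\phi_l)| .
\]
Insert this in \eqref{hyp} and use \eqref{sign} and \eqref{cont}. We obtain
\begin{equation}\label{Il}
I_l\le M^{p-1}Y(l)^{1/p}+\cN_{\{z>l\}}(w)^{1/p'}[\phi_l].
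\end{equation}

\textbf{Step 1: a Caccioppoli inequality.} Let $1\le k_0<l_0<T$ with $l_0-k_0\le1$, and put $A=M^p+\|\phi_{k_0}\|_p^p$. We claim that for some $a=a(p,s)>0$,
\begin{equation}\label{cacc}
Y(l_0)\le C(l_0-k_0)^{-a}A .
\end{equation}
Let $k_0\le k<l\le l_0$ and $R=(l-k)^{-p}Y(k)$, so that $Y(l)\le R$. Since $\phi_k\ge l-k$ on $\{z>l\}$, \eqref{Nw} gives $\cN_{\{z>l\}}(w)\le CR$. By \eqref{Il} and \eqref{interp},
\[
I_l\le A^{1/p'}R^{1/p}+CA^{(1-s)/p}R^{1-(1-s)/p}.
\]
Suppose first that $R>A$. Then $I_l\le CR(A/R)^\beta$ with $\beta=\min\{1/p',(1-s)/p\}$. If $p\ge2$, \eqref{mono} gives $Y(l)\le CI_l$. If $p<2$, \eqref{mono} and H\"older's inequality give
\[
Y(l)\le CI_l^{p/2}\Big(\int_{\{l<z<T\}}(|\nabla z|+|\nabla w|)^p\,dx\Big)^{1-p/2}\le CI_l^{p/2}R^{1-p/2}.
\]
In both cases $Y(l)\le CR^{1-\rho}A^\rho$, where $\rho=\beta\min\{1,p/2\}\in(0,1)$. Young's inequality yields
\[
Y(l)\le\tfrac12Y(k)+C(l-k)^{-a}A,\qquad a=p(1-\rho)/\rho .
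\]
This also holds if $R\le A$, since then $Y(l)\le A$. Lemma \ref{Lit}(a) proves \eqref{cacc}.

\textbf{Step 2: the energy bound.} Take $T=3$, $k_0=1$ and $l_0=2$. Then $A\le M^p+2^p|\Om|$, and $\phi_2=1$ on $\{z>3\}$. So \eqref{cacc} and \eqref{Nw} give
\[
\cN_{\{z>3\}}(w)\le C(1+M)^p .
\]
From now on let $T=\infty$. By \eqref{Il} and \eqref{interp}, $I_3\le C(1+M)^{p-1}Y(3)^{1/p}$. Treating separately the case $|\xi-\zeta|\le|\zeta|$, we get from \eqref{mono}
\[
|\xi-\zeta|^p\le C(J(\xi)-J(\zeta))\cdot(\xi-\zeta)+|\zeta|^p .
\]
Hence $Y(3)\le CI_3+C(1+M)^p$. As $Y(3)$ is finite, it follows that $Y(3)\le C(1+M)^p$. The first assertion follows, because $\{v>4\}\subset\{z>3\}$ and $\nabla v=\nabla z+\nabla w$.

\textbf{Step 3: boundedness.} Let $M=0$, and fix $r>p$ with $X\hookrightarrow L^r(\Om)$. For $K>3$ put $k_j=K+1-2^{-j}$ and $Z_j=\|(z-k_j)^+\|_p^p$. Then $|\{z>k_{j+1}\}|\le2^{(j+1)p}Z_j$. By the inequalities of H\"older and Sobolev and by \eqref{cacc},
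\[
Z_{j+1}\le C|\{z>k_{j+1}\}|^{1-p/r}\,Y(k_{j+1})\le C2^{j(p+a)}Z_j^{2-p/r}.
\]
By Step 2, $Z_0\le(K-3)^{p-r}\|(z-3)^+\|_r^r\le C(K-3)^{p-r}$. For $K=K(N,p,s,\Om)$ large, Lemma \ref{Lit}(b) gives $Z_j\to0$. Thus $v\le K+2$.
\end{proof}

Conversely, a solution produces small supersolutions.

\begin{Lemma}\label{Lbar}
Let $u$ be a weak solution of $(\mathcal S_\kappa)$ and $\eta>0$. There is $w\in W^{1,p}_\loc(\Om)$ with $0\le w\le4\eta^{(p-1+\delta)/(p-1)}$ and $L_\kappa w\ge\sigma|_{\{u\le\eta\}}$.
\end{Lemma}
\begin{proof}
Let $\Phi(t)=\eta t/(\eta+t)$ and $0\le\zeta\in C_c^1(\Om)$. Test the equation with $\phi=\zeta\,\Phi'(u)^{p-1}$. As $\Phi$ is concave, $J(\nabla u)\cdot\nabla\phi\le J(\nabla\Phi(u))\cdot\nabla\zeta$. Also
\[
\Phi'(a)(a-b)\le\Phi(a)-\Phi(b)\le\Phi'(b)(a-b)\qquad(a\ge b\ge0),
\]
which gives $J(Du)D\phi\le J(D\Phi(u))D\zeta$. Therefore $L_\kappa\Phi(u)\ge\Phi'(u)^{p-1}u^{-\delta}\sigma$. Since $\Phi\le\eta$, and $\Phi'\ge1/4$ on $[0,\eta]$, we can take $w=4\eta^{\delta/(p-1)}\Phi(u)$.
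\end{proof}

\section{Preliminaries for the mixed Sobolev inequalities}
Let $q<p$ and $\theta=q/(p-q)>-1$. Put $\Lambda_0(\sigma)=\sigma(\Om)$, and $\Lambda_q(\sigma)=\mu_q^{-\theta}$ for $q\ne0$. Thus $\Lambda_q(\sigma)$ is the supremum (if $q>0$) or the infimum (if $q<0$) over $v\in X\setminus\{0\}$ of
\[
\cQ(v)=\Big(\int|v|^q\,d\sigma\Big)^{1+\theta}\|v\|^{-p\theta}.
\]
In all cases $\Lambda_q$ is nondecreasing in $\sigma$. Using the functions $\min\{1,(2^{1-k}|v|-1)^+\}$ in the definition of capacity, we get
\begin{equation}\label{strong}
\sum_{k\in\mathbb Z}2^{kp}\capa\{|v|>2^k\}\le2^p\|\nabla v\|_p^p,\qquad v\in X.
\end{equation}

\begin{Lemma}\label{Lcap}
For every $q<p$ we have $\Lambda_q(\sigma)\approx\cC_q(\sigma)$.
\end{Lemma}
\begin{proof}
For $q=0$ there is nothing to prove, and for $q>0$ see the appendix. Let $q<0$ and $\vartheta=-\theta\in(0,1)$. Note that $p\vartheta+q(1-\vartheta)=0$.

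Let $v\in X$ with $\int|v|^q\,d\sigma<\infty$. Put $m_k=\sigma\{|v|\le2^k\}$ and $e_k=\capa\{|v|>2^k\}$. The $m_k$ are finite and increase from $0$ to $\sigma(\Om)$. Also $c_-(t)\le e_k$ for $t\ge m_k$. By H\"older's inequality and \eqref{strong},
\[
\cC_q(\sigma)\le\sum_ke_k^\vartheta\int_{m_k}^{m_{k+1}}t^{-\vartheta}dt
\le C\Big(\sum_k2^{kp}e_k\Big)^\vartheta\Big(\sum_k2^{kq}m_{k+1}\Big)^{1-\vartheta}\le C\cQ(v).
\]
Hence $\cC_q\le C\Lambda_q$.

Conversely, let $\cC_q(\sigma)<\infty$ and $\eta>0$. The function $c_-$ is nonincreasing and vanishes for $t\ge\sigma(\Om)$. So there are numbers $e_j>c_-(2^j)$, $j\in\mathbb Z$, with
\[
S:=\sum_je_j^\vartheta2^{j(1-\vartheta)}\le C\cC_q(\sigma)+\eta .
\]
Choose sets $E_j$ and functions $0\le\psi_j\in X$ with $\sigma(\Om\setminus E_j)\le2^j$, $\psi_j\ge1$ q.e.\ on $E_j$ and $\|\nabla\psi_j\|_p^p\le e_j$. Let $a_j=(2^j/e_j)^{1/(p-q)}$. Then
\[
\sum_ja_j^pe_j=\sum_j2^ja_j^q=S.
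\]
The functions $\max_{|j|\le n}a_j\psi_j$ increase with $n$ and have energy at most $S$. Their limit $v$ therefore lies in $X$, with $\|\nabla v\|_p^p\le S$ and $v\ge a_j$ q.e.\ on $E_j$. Thus $\sigma\{v^q>a_j^q\}\le2^j$. So the decreasing rearrangement of $v^q$ with respect to $\sigma$ is at most $a_j^q$ on $[2^j,2^{j+1})$. It follows that $\int v^q\,d\sigma\le S$ and $\cQ(v)\le CS$. Let $\eta\to0$.
\end{proof}

\begin{Lemma}\label{LH}
Let $0<U<\infty$ $\sigma$-a.e., and suppose that $\int|v|^pU^{q-p}\,d\sigma\le K\|v\|^p$ for all $v\in X$. Then $\Lambda_q(\sigma)\le K^\theta\int U^q\,d\sigma$ if $q>0$, and $\Lambda_q(\sigma)\ge K^\theta\int U^q\,d\sigma$ if $q<0$.
\end{Lemma}
\begin{proof}
If $q>0$, apply H\"older's inequality to $|v|^q=(|v|^pU^{q-p})^{q/p}(U^q)^{1-q/p}$. If $q<0$ and $\int|v|^q\,d\sigma<\infty$, apply it to $U^q=(|v|^pU^{q-p})^{-\theta}(|v|^q)^{1+\theta}$.
\end{proof}

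\begin{Lemma}\label{Len}
Let $\alpha$ and $q$ be as in Theorem \ref{T2}, and let $u$ be a weak solution of $(\mathcal S_\kappa)$. Put $A=\int u^{\alpha q}\,d\sigma$. Then $u^\alpha\in X$ if and only if $A<\infty$, and in that case $\|\nabla u^\alpha\|_p^p\approx A\approx\Lambda_q(\sigma)$.
\end{Lemma}
\begin{proof}
Let $\gamma=\alpha q+\delta=p\alpha-p+1>0$ and $g_\epsilon(t)=(\min\{t,1/\epsilon\}^\gamma-\epsilon^\gamma)^+$. By Lemma \ref{Ltest}(c),
\[
\frac\gamma{\alpha^p}\int_{\{\epsilon<u<1/\epsilon\}}|\nabla u^\alpha|^p\,dx+\kappa\cB(u,g_\epsilon(u))=\int g_\epsilon(u)u^{-\delta}\,d\sigma .
\]
The right side increases to $A$ as $\epsilon\to0$. For $a,b\ge0$,
\[
0\le J(a-b)(g_\epsilon(a)-g_\epsilon(b))\le|a-b|^{p-1}|a^\gamma-b^\gamma|\le C|a^\alpha-b^\alpha|^p .
\]
The last step follows by homogeneity, since $(1-x)^{p-1}(1-x^\gamma)(1-x^\alpha)^{-p}$ is bounded on $[0,1)$.

If $u^\alpha\in X$, we obtain $A\le C\|\nabla u^\alpha\|_p^p$. If $A<\infty$, the functions $(\min\{u,1/\epsilon\}^\alpha-\epsilon^\alpha)^+\in X$ have energy at most $CA$ and increase to $u^\alpha$. So $u^\alpha\in X$ and $\|\nabla u^\alpha\|_p^p\le CA$.

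It remains to compare $A<\infty$ with $\Lambda_q$, which is trivial for $q=0$. For $q\ne0$ we have $\cQ(u^\alpha)\approx A$. This bounds $\Lambda_q$ from below if $q>0$ and from above if $q<0$. Since $\alpha(p-q)=p-1+\delta$, Lemma \ref{Ltest}(a) with $\nu=u^{-\delta}\sigma$ is the hypothesis of Lemma \ref{LH} for $U=u^\alpha$ and $K=1$. That lemma gives the opposite bound.
\end{proof}

We apply this to $u_n$ and $\tau_n\le\sigma$, for which $A=\int u_n^\gamma h_n(u_n)\,d\sigma_n$ is finite. By the monotonicity of $\Lambda_q$ and Lemma \ref{Lcap},
\begin{equation}\label{unbd}
\|\nabla u_n^\alpha\|_p^p\le C\cC_q(\sigma)\qquad\text{for all }n .
\end{equation}

\section{Proof of the main results}
\subsection{Proof of the existence and uniqueness result}
\textbf{Proof of Theorem \ref{T1}:}
If $u$ and $v$ are weak solutions, then $u^{-\delta}\sigma\le v^{-\delta}\sigma$ on $\{u>v\}$. Uniqueness thus follows from Lemma \ref{Lcomp}.

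Put $q=1-\delta$, and for $\kappa'\in\{0,1\}$ consider the following condition.
\begin{itemize}
\item[$(D_{\kappa'})$] For each $\epsilon>0$ there are a Borel set $E$ with $\cC_q(\sigma|_E)<\infty$ and a function $w\in W^{1,p}_\loc(\Om)$ with $0\le w\le\epsilon$ and $L_{\kappa'}w\ge\sigma|_{\Om\setminus E}$.
\end{itemize}
Condition $(D_0)$ is (iii). So the two steps below prove the theorem.

\textbf{Step 1: if $(\mathcal S_{\kappa'})$ has a weak solution $u$, then $(D_{\kappa'})$ holds.}
Let $E=\{u>\eta\}$ with $\eta$ small. Lemma \ref{Lbar} provides $w$. If $\sigma(E)=0$ we are done. Otherwise let $v=(u-\eta/2)^+\in X$, so that $u/2\le v\le u$ on $E$. By Lemma \ref{Ltest}(c),
\[
\int_Eu^q\,d\sigma\le2\int vu^{-\delta}\,d\sigma<\infty .
\]
For $q=0$ this says $\sigma(E)<\infty$. For $q<0$ it gives $\int_Ev^q\,d\sigma<\infty$, hence $\Lambda_q(\sigma|_E)<\infty$. For $q>0$ the same conclusion follows from Lemma \ref{LH} with $U=u$, whose hypothesis holds by Lemma \ref{Ltest}(a). By Lemma \ref{Lcap}, $\cC_q(\sigma|_E)<\infty$.

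\textbf{Step 2: if $(D_{\kappa'})$ holds, then for either $\kappa$ the solutions $u_n$ of $(\mathcal A)$ converge to a weak solution of $(\mathcal S_\kappa)$.}
Fix $t>0$, and take $E$ and $w$ for $\epsilon=t^{(p-1+\delta)/(p-1)}$. Let $\tilde u_n$ solve $(\mathcal A)$ for the measure $\sigma|_E$. Then $\tilde u_n\le u_n$ by Lemma \ref{Lapp}. By \eqref{unbd} with $\alpha=1$, $M_0=\sup_n\|\tilde u_n\|$ is finite.

Let $0\le\phi\in X$ vanish on $\{u_n\le t\}$. By Lemma \ref{Ltest}(c) and the monotonicity of $h_n$,
\begin{align*}
\cE_\kappa(u_n,\phi)&\le t^{-\delta}\int_{\Om\setminus E}\phi\,d\sigma+\int_E\phi\,h_n(\tilde u_n)\,d\sigma_n\\
&=t^{-\delta}\int_{\Om\setminus E}\phi\,d\sigma+\cE_\kappa(\tilde u_n,\phi)
\le t^{-\delta}\int_{\Om\setminus E}\phi\,d\sigma+M_0^{p-1}\|\phi\| .
\end{align*}
Divide by $t^{p-1}$ and note that $t^{1-p-\delta}=\epsilon^{1-p}$. Lemma \ref{Ltransfer} then applies to $u_n/t$ and $w/\epsilon$, with $\nu=\epsilon^{1-p}\sigma|_{\Om\setminus E}$ and $M=CM_0/t$. It gives
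\[
\|\nabla(u_n-4t)^+\|_p\le C(t+M_0)\qquad\text{for all }n.
\]
As $t>0$ is arbitrary, Lemma \ref{Lconv} completes the proof.\qed

\subsection{Proof of the regularity result}
\textbf{Proof of Theorem \ref{T2}:}
By the preceding proof, if one of the two problems is solvable, then both are. Their solutions $u^{(\kappa)}$ are the increasing limits of the corresponding $u_n$.

(a) Let $w\ge0$ be bounded, with $L_{\kappa'}w\ge\sigma$. Repeat Step 2 with $E=\emptyset$ and $\epsilon=\|w\|_\infty$. Now $M=0$, so Lemma \ref{Ltransfer} gives $u_n\le Ct$. Hence
\begin{equation}\label{sup}
\|u^{(\kappa)}\|_\infty\le C\|w\|_\infty^{\frac{p-1}{p-1+\delta}},\qquad\kappa=0,1 .
\end{equation}
With $\kappa'=0$ this is the upper bound in (a). Suppose conversely that $u=u^{(\kappa')}$ is bounded. Then $w=\|u\|_\infty^{\delta/(p-1)}u$ satisfies $L_{\kappa'}w\ge\sigma$, and \eqref{sup} gives $\|u^{(0)}\|_\infty\le C\|u\|_\infty$. The same construction with $u^{(0)}$ shows that $\cK(\sigma)\le\|u^{(0)}\|_\infty^{(p-1+\delta)/(p-1)}$. This proves the lower bound.

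(b) If $\cC_q(\sigma)<\infty$, then $u^\alpha\in X$ by \eqref{unbd}. If $u^\alpha\in X$, then $\|\nabla u^\alpha\|_p^p\approx\cC_q(\sigma)$ by Lemmas \ref{Len} and \ref{Lcap}.

Finally, let $\alpha\ge1$ and $\cC_q(\sigma)<\infty$. On $\{u_n>\epsilon\}$ we have $|\nabla u_n|\le\epsilon^{1-\alpha}|\nabla u_n^\alpha|$. So \eqref{unbd} and Lemma \ref{Lconv} give a weak solution.\qed

\subsection{Proof of the mixed Sobolev inequalities}
\textbf{Proof of Theorem \ref{T3}:}
The first assertion is Theorem \ref{T2} with $\alpha=1$. The estimate for $\mu_q$ is Lemma \ref{Lcap}. It shows that $0<\mu_q<\infty$ implies $\cC_q(\sigma)<\infty$. The converse follows from (a), which we now prove.

Let $u\in X$ be the solution and $v\in X$. Test with $(|v|-\epsilon)^+$ and let $\epsilon\to0$. With H\"older's inequality we get
\begin{equation}\label{lin}
\int|v|u^{-\delta}\,d\sigma=\cE_\kappa(u,|v|)\le\|u\|^{p-1}\big\||v|\big\|\le\|u\|^{p-1}\|v\| .
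\end{equation}
Taking $v=u$ shows that $dP=\|u\|^{-p}u^q\,d\sigma$ is a probability measure. For $q\ne0$, Jensen's inequality and \eqref{lin} give
\[
\Big(\|u\|^{-p}\int|v|^q\,d\sigma\Big)^{1/q}=\Big(\int\Big(\frac{|v|}u\Big)^q dP\Big)^{1/q}\le\int\frac{|v|}u\,dP\le\frac{\|v\|}{\|u\|}.
\]
This is \eqref{ineq}, and equality holds for multiples of $u$. For $q=0$, the geometric mean in place of the $q$-mean gives \eqref{logineq}.

Suppose that equality holds for some $v\ne0$. Then equality holds in H\"older's inequality in \eqref{lin}, so $|v|=ku$ with $k>0$. Since $u\ge u_n$, the function $|v|$ is locally bounded away from zero. Thus $\operatorname{sign}v$ is locally a Lipschitz function of $v$ and belongs to $W^{1,p}_\loc(\Om)$. It takes only the values $\pm1$ and $\Om$ is connected, so it is constant. Hence $v=\pm ku$.\qed

\subsection{Proof of the explicit criteria}
\textbf{Proof of Theorem \ref{T4}:}
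By Lemma \ref{Lcap} it suffices to estimate $\Lambda_q$. For the cubes with $\sigma(Q)>0$ let $a_Q=(\sigma(Q)\ell_Q^{p-N})^{1/(p-q)}$. Then
\[
S:=\sum_Qa_Q^p\ell_Q^{N-p}=\sum_Qa_Q^q\sigma(Q)\approx\cF_q(\bar\sigma).
\]
Take $0\le\eta_Q\in C_c^\infty(\frac98Q)$ with $\eta_Q=1$ on $Q$ and $|\nabla\eta_Q|\le C/\ell_Q$. If $q<0$ and $S<\infty$, then $v=\sup_Qa_Q\eta_Q$ lies in $X$, with $\|v\|^p\le CS$ and $\int v^q\,d\sigma\le S$. So $\Lambda_q\le CS$. If $q>0$, the same function built from finitely many cubes gives $\Lambda_q\ge cS$. These bounds hold on every domain.

The remaining bounds follow from Lemma \ref{LH}. In (a), take $U=a_Q$ on $Q$, so that $\int U^q\,d\sigma=S$. By the inequalities of Morrey and Hardy,
\[
\int|v|^pU^{q-p}\,d\sigma\le\sum_Q\ell_Q^{N-p}\sup_Q|v|^p\le C\int_\Om\big(|\nabla v|^p+|v|^pd^{-p}\big)\,dx\le C\|v\|^p .
\]
In (b), take $U=(fd^p)^{1/(p-q)}$. Then $\int U^q\,d\sigma=\cF_q(f)$, and $\int|v|^pU^{q-p}\,d\sigma\le\int|v|^pd^{-p}\,dx\le C\|v\|^p$.\qed

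\medskip
\textbf{Proof of Corollary \ref{Cor}:}
Let $q=1-\delta$, $r=p/(p-q)<1$ and $g=d^{pq/(p-q)}$. Then $\cF_q(f)=\int f^rg\,dx$, and the stated condition means $g\in L^{(m/r)'}(\Om)$.

If it holds, H\"older's inequality and $\|\bar\sigma\|_m\le\|f\|_m$ give $\cF_q(\bar\sigma)<\infty$. Theorems \ref{T4}(b) and \ref{T3} then provide the solution. Conversely, suppose that a solution in $X$ exists for every $f$. The same theorems give $\int f^rg\,dx<\infty$ for all $0\le f\in L^m(\Om)$. The converse of H\"older's inequality yields $g\in L^{(m/r)'}(\Om)$. For $m=\infty$ only $f=1$ is needed.\qed

\section{Appendix}
For completeness we prove Lemma \ref{Lcap} for $0<q<p$, the case due to Maz'ya--Netrusov \cite{MN}. Here $\theta>0$.

Let $\cC_q(\sigma)<\infty$. Then sets of finite capacity have finite measure, since otherwise $c_+$ would be bounded on $(0,\infty)$. For $v\in X$ put $m_k=\sigma\{|v|>2^k\}$ and $e_k=\capa\{|v|>2^k\}$. We have $c_+(t)\le e_k$ for $t\le m_k$. Summing over the $k$ with $m_k>m_{k+1}$,
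\[
\sum_ke_k^{-\theta}(m_k-m_{k+1})^{1+\theta}\le(1+\theta)\sum_ke_k^{-\theta}\int_{m_{k+1}}^{m_k}t^\theta\,dt\le C\cC_q(\sigma).
\]
H\"older's inequality and \eqref{strong} give
\[
\int|v|^q\,d\sigma\le2^q\sum_k2^{kq}(m_k-m_{k+1})\le C\|\nabla v\|_p^q\,\cC_q(\sigma)^{1-q/p}.
\]
Hence $\Lambda_q\le C\cC_q$.

For the converse, take finitely many integers $j$ with $2^j<\sigma(\Om)$, and numbers $e_j>c_+(2^j)$. Choose $0\le\psi_j\in X$ with $\|\nabla\psi_j\|_p^p\le e_j$ and $\sigma\{\psi_j\ge1\}\ge2^j$. Put
\[
a_j=(2^j/e_j)^{1/(p-q)},\qquad v=\max_ja_j\psi_j,\qquad S=\sum_j2^{j(1+\theta)}e_j^{-\theta}.
\]
Then $\|\nabla v\|_p^p\le S$. The decreasing rearrangement of $v$ with respect to $\sigma$ is at least $a_j$ on $(2^{j-1},2^j)$, so $\int v^q\,d\sigma\ge S/2$. Thus $\Lambda_q\ge cS$. Let $e_j\downarrow c_+(2^j)$ and exhaust the admissible $j$. Since $c_+$ is nondecreasing, we obtain $\Lambda_q\ge c\,\cC_q$.\qed

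\end{document}
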